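\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\genus}{\operatorname{genus}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\title{Genus bounds distance, without the graphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ and $Q$ be closed connected separating surfaces in a compact orientable irreducible $3$--manifold, each bicompressible and weakly incompressible. Scharlemann and Tomova showed that $d(P)\le 2\genus(Q)$ unless the two surfaces are isotopic or well-separated. We give a short proof that needs no spines, no Cerf theory and no Rubinstein--Scharlemann graphic. If the inequality fails, the graphs of functions in a collar of $P$ single out one side of $Q$. That side cannot change during an isotopy of $Q$, and yet shrinking a compressing disk makes it whichever side we please.
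\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable irreducible $3$--manifold, divided into submanifolds $A$ and $B$ by a closed connected surface $P$. Write $\U$ and $\V$ for the sets of essential simple closed curves in $P$ that bound disks in $A$ and in $B$. One calls $P$ \emph{bicompressible} if neither set is empty, and \emph{weakly incompressible} if each curve of $\U$ meets each curve of $\V$. When $\genus(P)\ge2$, Hempel's \emph{distance} $d(P)$ is the distance from $\U$ to $\V$ in the curve complex \cite{He}. The vertices of that complex are the isotopy classes of essential simple closed curves in $P$, and two are adjacent if they have disjoint representatives.

Scharlemann and Tomova proved that a second surface of the same kind bounds $d(P)$, with two evident exceptions \cite[Theorem 4.3]{ST}. Our purpose is to give a simpler proof. The term \emph{well-separated} is recalled in Section~2.

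\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \textsl{Let $P$ and $Q$ be closed connected separating surfaces in $M$, both bicompressible and weakly incompressible, with $\genus(P)\ge 2$. Then $P$ and $Q$ are well-separated, or they are isotopic, or $d(P)\le 2-\chi(Q)=2\genus(Q)$.}

\medskip
The version for Heegaard splittings follows by a standard reduction.

\medskip
\noindent\textbf{Corollary \ref{cor:Heeg}.} \textsl{Let $P$ and $Q$ be Heegaard surfaces of a compact orientable $3$--manifold, with $P$ bicompressible and of genus at least two. If $d(P)>2\genus(Q)$ then, up to isotopy, $Q$ is obtained from $P$ by a possibly empty sequence of stabilizations and boundary-stabilizations.}

\medskip
The proof in \cite{ST} combines Scharlemann's study of bicompressible surfaces with boundary \cite{Sc} with a system of six labels on the Rubinstein--Scharlemann graphic \cite{RS} and a form of Sperner's Lemma. Li \cite{Li} gave a second proof, and Johnson \cite{J1} a third for Heegaard surfaces (see also \cite{J2}). Both dispense with \cite{Sc} by counting saddles. All three proofs use Cerf theory, or the theory of stable maps, to put two sweep-outs in general position, and then examine a vertex of the resulting graphic.

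Here $Q$ is compared with \emph{all} graphs of functions in a collar $P\times I$, rather than with the levels alone. However degenerate the position of $Q$, there are plenty of graphs transverse to it, so the isotopy of $Q$ need not be generic in any sense. The price is that two graphs may cross. But the region where the first is higher and the region where the second is higher can be swept out independently, and this reduces the difficulty to finding a lattice path that avoids two corners of a rectangle (Lemma~\ref{lem:uncross}). Besides Dehn's Lemma and Morse functions on a fixed surface, the proof of the theorem uses only the two classical facts stated in Section~2.

The use of all graphs, and Lemma~\ref{lem:uncross}, are what is new. The other ingredients are shortened forms of known arguments. Our two labels are Johnson's ``mostly above'' and ``mostly below'', and the hypothesis of Lemma~\ref{lem:disjoint} is his ``spanning'' \cite{J1}. Lemmas~\ref{lem:disk} and~\ref{lem:disjoint} are relatives of \cite[Lemmas 3.2 and 3.3]{ST} and of arguments in \cite[Section 3]{Li}. Lemma~\ref{lem:count} is a version of the saddle count in \cite[Section 2]{Li} and \cite[Lemma 19]{J1}, which builds on work of Hartshorn \cite{Ha} and Bachman--Schleimer \cite{BS}. That two saddles can reverse a label only when $P$ is a torus is used in both \cite{ST} and \cite{J1}.

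\section{Preliminaries}

We work in the smooth category. Let $F$ be a closed connected separating surface in the interior of a compact orientable irreducible $3$--manifold $Z$, and suppose $F$ does not lie in a ball. Then every sphere disjoint from $F$ bounds a ball disjoint from $F$. In particular both sides of $F$ are irreducible.

\begin{defin}
Compress $F$ as far as possible into each of its sides. The \emph{hull} $Z_F\subset\inte Z$ is the union of a collar of $F$, the $2$--handles that realize these compressions, and the balls bounded by any resulting spheres. Surfaces $P,Q\subset M$ are \emph{well-separated} if $M_P$ and $M_Q$ can be isotoped to be disjoint.
\end{defin}

Following \cite[Section 3]{ST}, we also count $P$ and $Q$ as well-separated if one of them lies in a ball.\footnote{This convention affects only tori. A bicompressible, weakly incompressible surface in a ball becomes, by \cite{CG}, a strongly irreducible Heegaard surface when the ball is capped off to $S^3$. So it has genus one by \cite{W2}.}

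\begin{prop}[Casson--Gordon {\cite[Lemma 1.1]{CG}}]\label{prop:CG}
If $F$ is bicompressible and weakly incompressible in $Z$, then $\partial Z_F$ is incompressible in $Z$. Consequently $Z_F$ can be isotoped off any finite family of disjoint properly embedded disks in $Z$.
\end{prop}

Indeed, $\partial Z_F$ does not compress outward by construction. A compression inward would, by the lemma cited, make the Heegaard splitting of $Z_F$ along $F$ weakly reducible. An innermost disk argument now moves $\partial Z_F$ off the given disks, and since their boundaries lie outside $Z_F$, so do the disks.

\begin{prop}[Waldhausen {\cite[Corollary 3.2]{W1}}]\label{prop:product}
Let $S$ be a closed connected orientable surface. A closed connected incompressible surface of positive genus in $S\times I$ is isotopic to a level.
\end{prop}

\section{Copies of $P$ and their labels}

Let $P$ and $Q$ satisfy the hypotheses of the theorem, and call the two sides of $Q$ $X$ and $Y$.

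\medskip
\noindent\textsl{Until the theorem is proved, assume that $P$ and $Q$ are neither well-separated nor isotopic, and that $d=d(P)$ exceeds $2\genus(Q)$.}

\medskip
Since $Q$ compresses, it is not a sphere, so $d\ge3$. A \emph{copy} of $P$ is a surface isotopic to $P$.

\begin{defin}
A copy $P'$ of $P$ has \emph{label $X$} if there is a closed disk $\Delta\subset P'$ with $P'-\inte\Delta\subset\inte X$. \emph{Label $Y$} is defined in the same way. Two copies are \emph{opposite} if one has label $X$ and the other label $Y$.
\end{defin}

Transversality is not required, and a label persists when $P'$ or $Q$ is moved slightly. If $P'$ is transverse to $Q$ and every curve of $P'\cap Q$ is inessential in $P'$, then one disk in $P'$ contains all these curves, so $P'$ has a label.

\begin{lemma}\label{lem:disk}
If $P'$ has label $X$, with $\Delta$ as above, then every compressing disk for $Q$ in $X$ meets $P'-\inte\Delta$. The same holds for $Y$.
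\end{lemma}

\begin{proof}
Suppose some compressing disk in $X$ does not. Let $N\subset\inte X$ be a product neighborhood of $P'-\inte\Delta$ that misses this disk, and let $Z=M-\inte N$. Cutting $Z$ along $\Delta$ gives copies of $A$ and $B$, so $Z$ is irreducible. Disks in $Y$ miss $N$ automatically, so $Q$ is bicompressible and weakly incompressible in $Z$.

The hull $M_{P'}$ is built from $N$ by attaching $2$--handles along disjoint disks in $Z$, one of them $\Delta$, and filling in balls. By Proposition~\ref{prop:CG} we may isotope $Q$ in $Z$ off these disks. As $Q$ lies in no ball, it then misses $M_{P'}$. Now apply Proposition~\ref{prop:CG} to $P'$, in the side of $Q$ that contains $M_{P'}$. This moves $M_{P'}$ off the disks used to build $M_Q$ and hence, as $P'$ lies in no ball, off $M_Q$. So $P$ and $Q$ are well-separated, contrary to assumption.
\end{proof}

\begin{lemma}\label{lem:disjoint}
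Two disjoint copies of $P$ that cobound a product are never opposite.
\end{lemma}

\begin{proof}
Suppose $P_1$ and $P_2$ are opposite, with disks $\Delta_1$ and $\Delta_2$. Let $Z$ be the complement of thin neighborhoods of $P_1-\inte\Delta_1$ and $P_2-\inte\Delta_2$. It is irreducible, because $\Delta_1\cup\Delta_2$ cuts it into copies of $A$, $P\times I$ and $B$. By Lemma~\ref{lem:disk}, $Q$ is incompressible in $Z$, so it can be isotoped in $Z$ off $\Delta_1\cup\Delta_2$. Then $Q$ separates $P_1$ from $P_2$, so it lies in the product between them, where it is incompressible. By Proposition~\ref{prop:product} it is isotopic to $P$, contrary to assumption.
\end{proof}

Fix a collar $W=P\times[0,1]\subset\inte M$ with $P\times\{0\}$ on the $A$ side. Fix compressing disks $D_A$ for $P\times\{0\}$ and $D_B$ for $P\times\{1\}$ with interiors outside $W$. A \emph{section} is a smooth function $u\colon P\to(0,1)$, which we identify with its graph, a copy of $P$ in $W$. Subsets of a section are regarded as subsets of $P$ by projection. In particular $X(u)\subset P$ denotes the part of $u$ that lies in $X$. By Sard's Theorem, $u+\epsilon$ is transverse to $Q$ for almost every small constant $\epsilon$.

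If $u\le v$, then $u$ and $v+\epsilon$ cobound a product for small $\epsilon>0$. So Lemma~\ref{lem:disjoint} gives:
\begin{equation}\label{eq:order}
\text{if $u\le v$, then $u$ and $v$ are not opposite.}
\end{equation}

\begin{defin}
A \emph{step} is a pointwise nondecreasing path of sections that stays transverse to $Q$, except that it may pass once through a single center or saddle tangency. A \emph{chain} is a sequence $u_0\le\dots\le u_n$, $n\ge0$, of sections transverse to $Q$, each joined to the next by a step.
\end{defin}

If $u$ and $u'$ are the ends of a step then, by Morse theory, one of the subsurfaces $X(u),X(u')$ is isotopic in $P$ to the other with at most one handle added. Therefore:
\begin{itemize}
\item[(a)] $u\cap Q$ and $u'\cap Q$ can be isotoped in $P$ to be disjoint;
\item[(b)] the images of $H_1(X(u))$ and $H_1(X(u'))$ in $H_1(P)$ differ in rank by at most one.
\end{itemize}

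\begin{lemma}\label{lem:chain}
Any two sections $u\le v$ transverse to $Q$ are the ends of a chain.
\end{lemma}

\begin{proof}
Consider the sections $u+\lambda(v-u)$, $0\le\lambda\le1$. Wherever $u=v$ we have $du=dv$, so there they are all transverse to $Q$. Elsewhere they are the levels of a function $\lambda$ on $R=\{(x,t):u(x)<t<v(x)\}$. Tangency is a closed condition, so the critical points of $\lambda|_{Q\cap R}$ form a compact subset of $R$. A small compactly supported perturbation of $\lambda$ makes this restriction Morse, with distinct critical values. It preserves $\partial\lambda/\partial t>0$, so the levels still define sections. Take $u$, $v$ and one level between each two consecutive critical values.
\end{proof}

The next lemma is where the assumption on the distance is used.

\begin{lemma}\label{lem:count}
If $Q$ misses $D_A\cup D_B$, then every chain can be prolonged at its ends to a chain that contains a labelled section.
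\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:chain} to prolong the chain to $u_0\le\dots\le u_n$, where $u_0$ and $u_n$ are constants so close to $0$ and $1$ that, in $P$, $u_0\cap Q$ misses $\partial D_A$ and $u_n\cap Q$ misses $\partial D_B$. Suppose no $u_i$ is labelled. Then the set $C_i$ of curves of $u_i\cap Q$ that are essential in $u_i$ is never empty. Replacing $u_i$ by $u_i+i\epsilon$ makes the sections disjoint without changing the isotopy classes of these curves.

Let $\delta(c)$ be the distance from $c$ to $\U$. By (a), $\delta$ varies by at most one on each $C_i\cup C_{i+1}$. Moreover
\begin{equation}\label{eq:ends}
\delta\le1\ \text{ on } C_0,\qquad \delta\ge d-1\ \text{ on } C_n.
\end{equation}
Pass to a shortest run of consecutive sections whose ends satisfy \eqref{eq:ends}, and renumber. If $\delta(c)=0$ for some $c\in C_i$, then $i<n$ and the run could have begun at $i+1$. If $\delta(c)\ge d$, then $i>0$ and it could have ended at $i-1$. So on $C=\bigcup C_i$ the function $\delta$ takes exactly the values $1,\dots,d-1$. In particular it is constant on $C_0$ and on $C_n$, and no curve of $C$ belongs to $\U\cup\V$.

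Cut $Q$ along each curve of each $u_i\cap Q$ that is inessential in $u_i$, and cap off the new boundary circles. This gives an abstract closed surface $Q^*$ whose components have total genus at most $\genus(Q)$. Map it to $M$ by sending each cap to the corresponding disk in $u_i$. The curves of $C$ cut $Q^*$ into \emph{pieces}, each of which maps into the closure of one component of $M-\bigcup u_i$.

\medskip
\noindent\textbf{Claim.} If $S$ is a piece with nonempty boundary, then $\delta$ varies by at most $-\chi(S)$ on $\partial S$.

\medskip
If $S$ were a disk, $\partial S$ would be null-homotopic on one side of its section, and so would belong to $\U\cup\V$ by Dehn's Lemma. Hence $\chi(S)\le0$. If $S$ lies below $u_0$ or above $u_n$, then $\delta$ is constant on $\partial S$. Otherwise $S$ lies between consecutive sections and $\delta$ varies by at most one on $\partial S$. If such an $S$ is an annulus, its two ends are homotopic in $W$, hence isotopic in $P$, and $\delta$ does not vary at all. This proves the claim.

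Let $F$ be a component of $Q^*$ that meets $C$. Summing the claim over the pieces of the connected surface $F$ shows that $\delta$ varies by at most $2\genus(F)-2$ on the curves of $C$ in $F$. So it takes at most $2\genus(F)-1$ values on them. Summing over all such $F$ gives $d-1\le2\genus(Q)-1$, contrary to assumption.
\end{proof}

\section{Why the label cannot change}

We have seen that some section is labelled. We next show that all labelled sections agree, whether or not they cross.

\begin{lemma}\label{lem:uncross}
If $Q$ misses $D_A\cup D_B$, then no two sections are opposite.
\end{lemma}

\begin{proof}
Suppose $u$ and $v$ are opposite. Replace $v$ by $u+\beta\circ(v-u)$, where $\beta\colon\mathbb R\to\mathbb R$ is smooth, nondecreasing, uniformly close to the identity, and zero near $0$. Then $\{u>v\}$ and $\{u<v\}$ have disjoint closures in $P$. Add the same small constant to $u$ and $v$ to make both transverse to $Q$. Neither change disturbs the labels. The function $m=\min(u,v)$ agrees locally with $u$ or with $v$, so it too is a section transverse to $Q$. Choose chains
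\[
m=u_0\le\dots\le u_k=u,\qquad m=v_0\le\dots\le v_l=v,
\]
and set
\[
w_{ij}=u_i+v_j-m=\max(u_i,v_j).
\]
The first chain moves only over $\{u>v\}$ and the second only over $\{u<v\}$. So each $w_{ij}$ is a section transverse to $Q$, and raising either index by one is a step.

This grid contains an opposite pair, namely $w_{k0}=u$ and $w_{0l}=v$. Choose an opposite pair $w_{ij},w_{i'j'}$ for which $|i-i'|+|j-j'|$ is least. By \eqref{eq:order} they are the northwest and southeast corners of a rectangle in the grid with side lengths $a,b\ge1$. No other point of this rectangle is labelled, for it would form a closer opposite pair with one of the two.

The rank in (b) is $0$ for a section with label $Y$, and $2\genus(P)$ for one with label $X$. Hence $a+b\ge4$, and by symmetry we may suppose $a\ge2$. In coordinates based at the southwest corner, the lattice path
\[
(0,0)\longrightarrow(1,0)\longrightarrow(1,b)\longrightarrow(a,b)
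\]
avoids $(a,0)$ and $(0,b)$, so it is a chain of unlabelled sections. By Lemma~\ref{lem:count} there is a labelled section $w$ below its first member or above its last. Then $w\le w_{ij},w_{i'j'}$ or $w\ge w_{ij},w_{i'j'}$. But $w$ is opposite to one of these two, contradicting \eqref{eq:order}.
\end{proof}

\begin{thm}[Scharlemann--Tomova]\label{thm:main}
Let $P$ and $Q$ be closed connected separating surfaces in a compact orientable irreducible $3$--manifold $M$, both bicompressible and weakly incompressible, with $\genus(P)\ge2$. Then one of the following holds:
\begin{itemize}
\item $P$ and $Q$ are well-separated;
\item $P$ is isotopic to $Q$;
\item $d(P)\le 2\genus(Q)$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose not, so that the lemmas above apply to every position of $Q$. Choose compressing disks $D_X\subset X$ and $D_Y\subset Y$ for $Q$. Disjoint disks in a connected $3$--manifold can be shrunk into any nonempty open set by a compactly supported ambient isotopy. Applying the inverse of such an isotopy for $D_A\cup D_B$, we may assume that $Q\cup D_X\cup D_Y$ lies in the connected manifold $M'=\inte M-(D_A\cup D_B)$.

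One ambient isotopy of $M'$ now carries $D_X$ off $W$, and another carries $D_Y$ off $W$. Run the first backward and then the second forward. This gives an isotopy $Q_s$, $0\le s\le1$, in $M'$, such that $Q_0$ has a compressing disk on its $X$ side that misses $W$, and $Q_1$ has one on its $Y$ side that misses $W$.

Let $I_X$ be the set of $s$ for which some section has label $X$ with respect to $Q_s$, and define $I_Y$ likewise. These sets are open in $[0,1]$, since labels persist. They cover $[0,1]$ by Lemma~\ref{lem:count}, and they are disjoint by Lemma~\ref{lem:uncross}. By Lemma~\ref{lem:disk}, $0\notin I_X$ and $1\notin I_Y$. This is impossible, because $[0,1]$ is connected.
\end{proof}

For completeness we deduce the statement about Heegaard splittings, much as in \cite[Section 4]{ST}. As usual $\partial M$ is assumed to contain no spheres. The deduction uses the following classical results.

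\begin{enumerate}
\item[(i)] Every splitting of a reducible manifold is reducible (Haken, see \cite{CG}). Every positive genus splitting of $S^3$ is stabilized, and hence so is every reducible splitting of an irreducible manifold \cite{W2}.
\item[(ii)] For $S$ a closed orientable surface, every splitting of $S\times I$ is obtained by stabilizing, zero or more times, either a level or a pair of levels joined by a vertical tube \cite{STh1}. Amalgamation with the second of these along a boundary component is \emph{boundary-stabilization} (see \cite{J2}).
\item[(iii)] An irreducible splitting $Q$ is an amalgamation of weakly incompressible splittings along a possibly empty closed incompressible surface. All the connected surfaces involved have genus at most $\genus(Q)$ \cite{STh2,Schu}.
\item[(iv)] If $P$ is a Heegaard surface, and $F$ is a closed connected orientable incompressible surface of positive genus that is not boundary parallel, then $d(P)\le2\genus(F)$ (\cite{Ha}, \cite[Theorem 3.1]{Sc}).
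\end{enumerate}

\begin{cor}\label{cor:Heeg}
Let $P$ and $Q$ be Heegaard surfaces of a compact orientable $3$--manifold $M$, with $P$ bicompressible and of genus at least two. If $d(P)>2\genus(Q)$ then, up to isotopy, $Q$ is obtained from $P$ by a possibly empty sequence of stabilizations and boundary-stabilizations.
\end{cor}

\begin{proof}
Since $d(P)>0$, (i) shows that $M$ is irreducible and is not $S^3$. So $\genus(Q)\ge1$ and $d(P)\ge3$, and $\partial M$ is incompressible by Proposition~\ref{prop:CG}. The tubed splitting in (ii) has distance at most two, since some essential curve in one level misses both the tube and a vertical compressing disk. So $M$ is not a product $S\times I$. It follows that $M$ is not a compression body, and all its Heegaard surfaces are bicompressible.

We may assume $Q$ is not stabilized, and apply (iii). By (iv) every component of the incompressible surface is boundary parallel, so it cuts $M$ into products and one copy of $M$. By (ii), $Q$ arises by stabilizations and boundary-stabilizations from the weakly incompressible splitting $Q'$ of that copy.

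Neither $P$ nor $Q'$ lies in a ball, since $M\ne S^3$, and the hull of each is $M$ less a collar of $\partial M$. If the hulls were disjoint, one would lie in such a collar, and Proposition~\ref{prop:product} would make $M$ a product. So $P$ and $Q'$ are not well-separated, and by Theorem~\ref{thm:main} they are isotopic.
\end{proof}

\end{document}
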